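# Almost-Uniform Motif Sampling: A General Equivalence with Counting, and Tight Bounds for Cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a sublinear algorithm that approximately counts a structure be turned into one that samples it at the same cost? Adar and Levi (2026) showed that the two complexities agree for edges, both with independent-set (IS) queries and in the hybrid model, which adds degree and neighbor queries. They designed a separate sampler for each model.

We prove a black-box equivalence. In any query model closed under vertex cloning, including the IS model, approximate counting and almost-uniform sampling reduce to each other with polylogarithmic overhead. This holds for cliques, for induced copies of almost every graph, and for colorful copies of every graph. The reduction preserves the numbers of vertices, edges and copies up to constants.

We also determine, up to polylogarithmic factors, the complexity of counting and of sampling $k$-cliques in the IS and hybrid models, for every $k\ge3$.

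## 1 Introduction

For self-reducible problems, approximate counting and almost-uniform sampling are equivalent up to polynomial factors [JVV86]. Whether an analogous principle holds for sublinear graph algorithms has been asked repeatedly [FGP20, ERR22, AL26]. In this setting a polynomial loss is too large. Self-reduction is also a poor tool, since sublinear counters are fast only when there are many copies to count, and subinstances have few.

Suppose that an unknown graph $G$ has $n$ vertices, $m$ edges and $t$ copies of a fixed motif. The algorithm knows only $n$ and must be correct on every graph. For $0<\varepsilon\le1/2$ we consider two kinds of algorithms:

- An **$\varepsilon$-counter** returns a value in $e^{\pm\varepsilon}t$ with probability at least $2/3$.
- An **$\varepsilon$-sampler** returns a copy or rejects. If $t\ge1$, it returns a copy with probability at least $2/3$, and conditioned on this, every copy has probability $e^{\pm\varepsilon}/t$.

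For edges, the two complexities have been matched one model at a time. With degree and neighbor queries, both are $\widetilde\Theta(n/\sqrt m)$ [ER18a]. An *independent-set* (IS) query [BHR+20] asks whether a vertex set is edge-free, and with these queries both are $\widetilde\Theta(\min\{\sqrt m,n/\sqrt m\})$ [CLW20, AL26]. In the *hybrid* model, which allows all three query types, both are $\widetilde\Theta(\min\{\sqrt m,\sqrt{n/\sqrt m}\})$ [AHL26, AL26]. Such arguments require knowing the optimal complexity, which is open for most motifs.

### 1.1 Our results

Graphs may carry vertex colors, which are known to the algorithm. A *motif* is a set $\mathcal H$ of $k$-vertex graphs, and a *copy* is a vertex set that induces a member of $\mathcal H$. The motif is *twin-free* if no member has two vertices with the same color and the same set of neighbors. Examples are:

- $k$-cliques;
- induced copies of any graph with distinct neighborhoods, which includes almost all graphs;
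- colorful, not necessarily induced, copies of any graph $H$ (color the vertices of $H$ distinctly and take all its supergraphs on the same vertices).

For $w:V\to\mathbb Z_{\ge1}$, the *blow-up* $G^w$ replaces each vertex $v$ by $w_v$ pairwise non-adjacent clones of the same color, and each edge by a biclique. A query model is *closed under cloning* if it can test whether a pair is an edge, and if a query to a polynomial-size blow-up of $G$ can be answered by $\mathrm{polylog}\,n$ queries to $G$. The IS model, the bipartite independent-set (BIS) model and the pair-query model have this property.

The *cost* $Q(n,m,t)\ge1$ of an algorithm bounds its expected number of queries on graphs with at most $n$ vertices, at most $m$ edges and at least $t$ copies. A *weak counter* is a counter with approximation factor $2$. A *weak sampler* is a sampler whose conditional output need only be within total variation distance $\eta_k$ of uniform, for a small constant $\eta_k$. Throughout, $k$ is fixed and $\widetilde O$ hides powers of $\log(n/\varepsilon)$.

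**Theorem 1** (proved in Section 5.2). *Consider a twin-free motif on $k\ge2$ vertices and a query model closed under cloning. Suppose that there is a weak counter or a weak sampler of cost $Q$. Then, for a constant $C=C(k)$ and every $\varepsilon$, there exist:*

- *an $\varepsilon$-sampler of cost $\widetilde O(Q(Cn,Cm,t))$;*
- *an $\varepsilon$-counter of cost $\widetilde O(Q(Cn,Cm,t)/\varepsilon^2)$.*

The reduction does not need to know $m$, $t$ or $Q$. Applied to the edge counter of [CLW20], it gives the IS sampling bound of [AL26].

With BIS or pair queries we can also treat uncolored, non-induced copies. A graph is a *core* if all its endomorphisms are bijective. Cliques, odd cycles and almost all graphs are connected cores [HN04].

**Theorem 2** (proved in Section 5.3). *In the BIS model and in the pair-query model, the conclusion of Theorem 1 holds for subgraph copies of every connected core.*

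Next we determine the common complexity for cliques, including in the hybrid model, to which Theorem 1 does not apply. Define

$$M=\min\left\{m,\ \frac{m^{(k+1)/4}}{\sqrt t},\ \frac{m^{k/2}}t\right\},\qquad Y=\frac{n\,m^{(k-1)/2}}t,$$

$$R_{\rm IS}=M+\min\{\sqrt m,\,Y^{1/(k-1)}\},\qquad R_{\rm hyb}=M+\min\{\sqrt m,\,Y^{1/k}\},\qquad R_{\rm BIS}=M.$$

**Theorem 3** (proved in Sections 6 and 7). *Let $k\ge3$. In each of the IS, hybrid and BIS models, $k$-cliques have an $\varepsilon$-sampler of cost $\widetilde O(R)$ and an $\varepsilon$-counter of cost $\widetilde O(R/\varepsilon^2)$, where $R$ is the corresponding quantity above.*

**Theorem 4** (proved in Section 8). *For every $k\ge3$ there is $c>0$ such that the following holds whenever $m\le n^2$ and $1\le t\le c\,m^{k/2}$. In each of these models, every counter or sampler for $k$-cliques, even a weak one, has cost $\Omega(R/\log n)$.*

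Substituting $k=2$ and $t=m$ in the formulas gives the edge bounds of [AL26]. When $t=\Theta(m^{k/2})$ and $n\le m$, local queries need about $n/\sqrt m$ queries [ERS20]. IS queries reduce this to its $(k-1)$-st root, and hybrid queries reduce it to its $k$-th root.

All our bounds concern queries rather than running time. We leave open a black-box equivalence for local queries, and for uncolored motifs with twins, such as the four-cycle.

### 1.2 Related work

With local and pair queries, tight bounds are known for counting cliques [ERS20]. Samplers that match the known counters exist for Hamiltonian motifs [ELRR25], and for all motifs if random edges are available [AKK19, FGP20]. Eden, Ron and Rosenbaum [ERR22] separated clique sampling from clique counting under an arboricity bound. Blow-ups do not preserve such a bound.

Dell, Lapinskas and Meeks [DLM22, DLM24] reduce counting and sampling of small witnesses to decision. They also reduce sampling to counting, but the counter is called on subinstances with few witnesses, so bounds that improve with $t$ are lost.

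The closest precursor of Theorem 1 is due to Censor-Hillel, Even and Vassilevska Williams [CEV25]. They reduce output-sensitive counting to detection in small, unbalanced random boxes, and obtain a converse for cliques by duplicating vertices. Their parameters are $n$ and $t$. We use both ideas. The new ingredients are a cloning lemma that also preserves the number of edges, and a reduction that samples every individual copy with the right probability.

Beame et al. [BHR+20] asked about counting cliques with their oracles, and about combining these oracles with local queries. Bishnu, Ghosh and Mishra [BGM21] count triangles with $\widetilde O(\min\{m/\sqrt t,m^{3/2}/t\})$ BIS queries for constant $\varepsilon$. We know of no earlier tight bound for triangles or larger cliques in the IS or hybrid model.

## 2 Conceptual overview

All our algorithms pass through one intermediate task: list the copies in a random box $S_1\times\dots\times S_k$ whose densities multiply to about $1/t$. Such a box contains $O(1)$ copies in expectation.

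**From counting to listing.** To test whether a box is empty, add $a_i$ clones of every vertex of $S_i$, where $a_1\cdots a_k$ is a large multiple of $t$. One copy in the box then changes the total count noticeably. The natural choice of $a_i$, the inverse density of $S_i$, may create too many edges. We show that other multiplicities almost always work. The failure probability is linear in the density of the box, which keeps a recursive search small.

**From listing to sampling.** Following [AL26], we could return a copy when it is alone in the box. Some copies are almost never alone, such as an edge joining the centers of two large stars. We therefore select a copy one coordinate at a time, and use a fresh random box to witness each choice. Every copy then has a *loneliness factor* of at least $1/\mathrm{polylog}\,n$.

**Canceling the factor.** In [AL26] the factor of a sampled edge is canceled by rerunning the experiment with that edge planted. For us, planting a copy can make the experiment far more expensive. We instead race the original run against planted runs, and stop each of them once it becomes more expensive than the original.

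**Cliques.** For Theorem 3 we construct the lister directly. Its cost depends on $n$ only through the smallest density in the box. In the hybrid model, hashing replaces $n$ by a degree threshold $D$. The cliques that hashing cannot separate are sampled by short walks from $n/D$ random vertices.

## 3 Preliminaries

### 3.1 Notation scheme

**Graphs and copies.** The input is $G=(V,E)$, and $\mathrm N_v$ is the set of neighbors of $v$. In cost bounds we assume $n\ge k$ and $m,t\ge1$. Each copy $\phi$ is represented by a tuple $(\phi_1,\dots,\phi_k)$ of its vertices, chosen by a fixed rule, so that distinct copies have distinct tuples.

**Random subsets.** The set $\mathrm{Bin}(U,p)$ contains each element of $U$ independently with probability $p$. A *random box with densities* $p_1,\dots,p_k$ is a product of independent sides $S_i\sim\mathrm{Bin}(V,p_i)$. We write $P=\prod_ip_i$.

**Query models.** A BIS query asks whether there is an edge between two disjoint sets. Splitting by each bit of the vertex names extends it to overlapping sets at a cost of $O(\log n)$ queries. Hence IS, BIS and pair queries to a blow-up can be answered by projecting to $G$. A neighbor query returns the $i$-th neighbor in sorted order.

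In all our models, $O(n^2)$ queries reveal $G$. Once an algorithm has made $n^2$ queries, it learns $G$ and answers later queries itself. An event of probability $O(n^{-2})$ thus adds $O(1)$ to its expected cost.

**Interleaving.** To *interleave* procedures is to run them in turns, one query each, until one finishes.

### 3.2 A few technical lemmas and tools

**Lemma 3.1** ([BHR+20]; see also [AL26]). *Given a vertex set that spans $e$ edges, $O(\log n)$ IS queries find one of them or show that $e=0$, and $O(1+e\log n)$ IS queries list them all. Similarly, $O(1+e\log n)$ BIS queries list the $e$ edges between two disjoint sets.*

**Lemma 3.2** (cf. [CN85]). *For $j\ge2$, the number of $j$-cliques $\tau$ is at most $(2m)^{j/2}$, and $\sum_\tau\min_{v\in\tau}\deg v\le(2m)^{(j+1)/2}$.*

*Proof.* Order the vertices by increasing degree. A vertex $v$ has $d^+_v\le\min\{\deg v,\sqrt{2m}\}$ later neighbors, and it is the first vertex of at most $(d_v^+)^{j-1}$ cliques. Sum over $v$. ∎

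**Lemma 3.3** (special case of the BK inequality [BK85]). *If $\mathrm{Bin}(V,p)$ spans an edge with probability $x$, then it spans $j$ vertex-disjoint edges with probability at most $x^j$.*

**Lemma 3.4** ([KS92]). *A public-coin protocol that accepts intersecting pairs of subsets of $[N]$ with probability at least $1/2$, and disjoint pairs with probability at most $1/3$, communicates $\Omega(N)$ bits.*

## 4 Common samplers

### 4.1 Canceling the loneliness factor

**Definition 4.1.** A *trial* of *rate* $\rho$ for a set $\mathcal C$ of copies is a procedure that returns a member of $\mathcal C$ or rejects. It comes with a *planted run*, which receives $\phi\in\mathcal C$ and succeeds or fails. Each execution of either procedure has an observable *charge*, which is at least its number of queries. We require, for all $\phi$ and $c$,

$$\Pr[\text{the trial returns }\phi\text{ with charge }c]=\rho\cdot\Pr[\text{the planted run for }\phi\text{ succeeds with charge }c].\tag{1}$$

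The *loneliness factor* $\mathcal L_\phi$ is the success probability of the planted run.

> **Algorithm Race$(K)$**
> 1. Run the trial, and reject if it rejects. Let $\phi$ be its output and $c_1$ its charge.
> 2. Make $K-1$ independent planted runs for $\phi$, with charges $c_2,\dots,c_K$. Abort any run that needs more than $c_1$ queries.
> 3. Return $\phi$ if $c_1$ is smaller than the charge of every successful planted run, breaking ties by a uniformly random order of the $K$ runs. Otherwise reject.

**Lemma 4.2.** *Race$(K)$ makes at most $Kc_1$ queries. It returns each $\phi\in\mathcal C$ with probability exactly $\frac\rho K\left(1-(1-\mathcal L_\phi)^K\right)$.*

*Proof.* The query bound is immediate, and an aborted run could not have won. By (1), the probability of returning $\phi$ is $\rho$ times the probability that the first of $K$ independent planted runs is the cheapest successful one. By symmetry, this is $1/K$ times the probability that some run succeeds. ∎

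### 4.2 Box sampler

Fix the parameters

$$\ell=\lceil k\log_2n\rceil+2,\qquad\mu=(4\ell^2)^{-k},\qquad\lambda=\tfrac14\left(\mu/2\ell\right)^k.$$

For an integer $b\ge0$, a *skewed box of order $b$* in $[N]^j$ is drawn as follows. If $j=1$, it is $\mathrm{Bin}([N],2^{-b})$. Otherwise, draw $b'$ uniformly from $\{0,\dots,b\}$, and take the product of $\mathrm{Bin}([N],2^{b'-b})$ and an independent skewed box of order $b'$ in $[N]^{j-1}$. Every point lies in the box with probability $2^{-b}$. For $j=b=0$, the box consists of the empty tuple.

The next lemma is a variant of sampling lemmas in [DLM22, CEV25].

**Lemma 4.3.** *If $\mathcal G\subseteq[N]^j$ and $2^b\le|\mathcal G|<2^\ell$, then a skewed box of order $b$ meets $\mathcal G$ with probability at least $(4\ell^2)^{-j}$.*

*Proof.* The case $j=0$ is trivial, and for $j=1$ the probability is at least $1-1/e$. For $j\ge2$, let $\mathcal G_x$ be the set of completions of a first coordinate $x$. Group the first coordinates by $d=\lfloor\log_2|\mathcal G_x|\rfloor$. Some group $X$ accounts for at least $2^b/\ell$ points, so $|X|\ge\max\{1,2^{b-d}/2\ell\}$.

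With probability at least $1/\ell$ we draw $b'=\min\{b,d\}$. The first side then meets $X$ with probability at least $1-e^{-1/2\ell}\ge1/4\ell$. Apply induction to $\mathcal G_x$ for an $x$ in the intersection. ∎

A *lister* for $\mathcal C$ receives a box and its nominal densities, and returns members of $\mathcal C$ that lie in the box. On every box, it must return all of them with probability at least $1-\lambda/k$. It is *$(Q,s,N)$-efficient* if it makes at most $Q\cdot(1+sP)$ queries in expectation on every random box whose densities are at least $1/N$.

We call $\mathcal C$ *$D$-spread* if, for every $\phi\in\mathcal C$ and nonempty $J\subseteq[k]$, at most $D^{|J|}$ members agree with $\phi$ outside $J$. Every family is $n$-spread.

The following trial receives an advice $s\le2n^k$, which is a power of two.

> **Algorithm Box-Trial$(s,N)$**
> 1. Draw independent uniformly random maps $g_1,\dots,g_k:V\to[N]$. Write $g(\psi)=(g_1(\psi_1),\dots,g_k(\psi_k))$.
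> 2. Let $b_0=\log_2s$ and $b_k=0$. For $0<i<k$, draw $b_i$ uniformly from $\{0,\dots,b_{i-1}\}$.
> 3. For $i=1,\dots,k$:
>    - Draw $B_i\sim\mathrm{Bin}([N],\frac\mu42^{b_i-b_{i-1}})$ and a skewed box $F_i\subseteq[N]^{k-i}$ of order $b_i$.
>    - List the copies $\psi\in\mathcal C$ with $g(\psi)\in B_1\times\dots\times B_i\times F_i$.
>    - Pick a listed $\psi$ for which $g(\psi)$ begins with $x_1,\dots,x_{i-1}$, and set $x_i=g_i(\psi_i)$. Reject if there is none.
> 4. Return the last copy picked.

**Lemma 4.4.** *Suppose that $|\mathcal C|\le s$, that $\mathcal C$ is $D$-spread, and that $N\ge2^{k+1}D$. Given a $(Q,s,N)$-efficient lister, Box-Trial is a trial of rate $\rho=(\mu/4)^k/s$ and expected charge at most $2kQ$. Moreover, $\mathcal L_\phi\ge\lambda$ for every $\phi\in\mathcal C$.*

*Proof.* The charge is the number of queries. For complexity, draw all the sets $B_i$ and $F_i$ in advance, independently of $g$. Let $A_1\times\dots\times A_k\subseteq[N]^k$ be the product used in one round. No queries are needed if it is empty. Otherwise, conditioned on this product, the lister receives a random box with sides $g_j^{-1}(A_j)$ and densities $|A_j|/N\ge1/N$. Each point lies in the product with probability at most $1/s$, so $\mathbb E[P]\le1/s$. The round therefore costs at most $2Q$ in expectation.

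The trial can return $\phi$ only if $g_i(\phi_i)\in B_i$ for all $i$. This event has probability exactly $\rho$ for every choice of $g$ and $b_1,\dots,b_{k-1}$. The planted run inserts $g_i(\phi_i)$ into $B_i$ for each $i$, and succeeds if it returns $\phi$. This is the trial conditioned on that event, so (1) holds.

To bound $\mathcal L_\phi$, first assume that the lister never errs. The expected number of $\psi\ne\phi$ with $g(\psi)=g(\phi)$ is at most $\sum_{J\ne\emptyset}(D/N)^{|J|}\le1/2$. Fix a $g$ for which there is no such $\psi$. Let $y=g(\phi)$, and let $t_i$ be the number of points of $g(\mathcal C)$ that begin with $y_1,\dots,y_i$. With probability at least $\ell^{-k}$, we have $b_i=\lfloor\log_2t_i\rfloor$ for all $i\ge1$. Condition on this, so that $t_i<2^{b_i+1}$ for all $i\ge0$.

Suppose that $x_j=y_j$ for all $j<i$, and consider round $i$. By Lemma 4.3, with probability at least $\mu$ some listed copy has a hash beginning with $y_1,\dots,y_i$. The expected number of points of $g(\mathcal C)$ in the product that begin with $y_1,\dots,y_{i-1}$ and differ from $y$ in coordinate $i$ is at most

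$$t_{i-1}\cdot\tfrac\mu42^{b_i-b_{i-1}}\cdot2^{-b_i}\le\mu/2.$$

Thus $x_i=y_i$ with probability at least $\mu/2$. If this happens in all rounds, the output is $\phi$. Altogether the success probability is at least $\frac12\ell^{-k}(\mu/2)^k=2\lambda$. Errors of the lister subtract at most $\lambda$. ∎

### 4.3 Removing the advice

**Lemma 4.5.** *Suppose that, for each power of two $s\le2n^k$, the copies are partitioned into at most two classes, each having a trial of known rate in $[\lambda/s,1/s]$. Suppose also that whenever $s\ge t$, these trials have expected charge at most $Q\ge1$ and loneliness factors at least $\lambda$. Then there are an $\varepsilon$-sampler and an $\varepsilon$-counter that make $\widetilde O(Q)$ and $\widetilde O(Q/\varepsilon^2)$ queries in expectation, respectively.*

*Proof.* Let $\delta=\varepsilon/8$, $K=\lceil\ln(1/\delta)/\lambda\rceil$ and $\gamma=\lambda/2K$. An *attempt* chooses a class of rate $\rho$ with probability $\lambda/(2s\rho)\le1/2$ and runs Race$(K)$ on it. It rejects if no class is chosen. By Lemma 4.2, if $s\ge t$, an attempt returns each copy with probability between $(1-\delta)\gamma/s$ and $\gamma/s$.

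Let $r=\delta/n^k$ and $L=\lceil4\ln(1/r)\rceil$. The sampler starts from the least power of two $s\ge n^k$ and halves $s$ down to $1$. For each value it makes $\lceil L/\gamma\rceil$ attempts, and it returns the first copy obtained.

The attempts with $t\le s<2t$ all fail with probability at most $e^{-L/4}\le r$. So an advice below $t$ is reached with probability at most $r\le n^{-2}$, and the expected cost is $\widetilde O(Q)$. Conditioned on the first success occurring at any given attempt with $s\ge t$, each copy has probability between $(1-\delta)/t$ and $1/((1-\delta)t)$. The remaining event has probability at most $r\le\delta/t$. Hence we obtain an $\varepsilon$-sampler.

The counter runs the sampler and returns $0$ if it rejects. Otherwise, let $s$ be the advice at which it stopped. An advice $s\ge t$ yields a copy with probability at most $2Lt/s$, so $t\le s\le100Lt$ with probability at least $0.9$. Make $J=\lceil10^4L/(\gamma\varepsilon^2)\rceil$ further attempts with this advice, and return $s/(\gamma J)$ times the number of successes. That number has mean at least $90/\varepsilon^2$. By Chebyshev's inequality, it is within a factor $1\pm\varepsilon/2$ of its mean with probability at least $0.95$, and then the output lies in $e^{\pm\varepsilon}t$. ∎

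## 5 Using a counter or a sampler as a black box

Set $C=6\cdot2^k(k+1)^k$ and $\eta_k=0.1/C$.

### 5.1 The cloning lemma

For a box $S=S_1\times\dots\times S_k$ and a vector $a\in\{1,2,4,\dots\}^k$, let

$$w(S,a)=\mathbf 1+\sum_ia_i\mathbf 1_{S_i}.$$

**Lemma 5.1.** *Let $f$ be a multilinear polynomial in $(w_v)_{v\in V}$ of degree at most $k$, with nonnegative coefficients and $0<f(\mathbf 1)\le6$. Let $A\ge1$ be a power of two, and let $S$ be a random box with positive densities. With probability at least $1-4^kAP$, there is a vector $a$ with $\prod_ia_i=A$ and $f(w(S,a))\le C$.*

*Proof.* We expose the sides in order and choose $a_i$ after seeing $S_i$. Put

$$w^{(i)}=(k+1-i)\mathbf 1+\sum_{j\le i}a_j\mathbf 1_{S_j}.$$

Then $f(w^{(0)})\le6(k+1)^k$ and $w^{(k)}=w(S,a)$.

Condition on $S_1,\dots,S_{i-1}$, and let $h(z)=f(w^{(i-1)}-\mathbf 1+z)$. This polynomial is multilinear with nonnegative coefficients. The entries of $\mathbf 1_{S_i}/p_i$ are independent with mean $1$, so

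$$Z=h(\mathbf 1_{S_i}/p_i)\,/\,h(\mathbf 1)$$

has mean $1$. Let $\alpha=1/(p_i\max\{1,Z\})$. Scaling the argument of $h$ by $\theta\le1$ multiplies every nonconstant monomial by at most $\theta$. Therefore

$$h(\alpha\mathbf 1_{S_i})\le h(0)+\frac{h(\mathbf 1_{S_i}/p_i)}{\max\{1,Z\}}\le2h(\mathbf 1).$$

By monotonicity we also have $h(\mathbf 1_{S_i})\le h(\mathbf 1)$. Let $a_i$ be the largest power of two not exceeding $\max\{1,\alpha\}$. Then

$$f(w^{(i)})\le2f(w^{(i-1)}),\qquad\mathbb E[1/a_i\mid S_1,\dots,S_{i-1}]\le2p_i\,\mathbb E[1+Z]=4p_i.$$

After $k$ steps, $f(w(S,a))\le C$ always holds, and $\mathbb E[1/\prod_ia_i]\le4^kP$. By Markov's inequality, $\prod_ia_i\ge A$ with probability at least $1-4^kAP$. In that case, halve entries larger than $1$ until the product equals $A$. This does not increase $f$. ∎

### 5.2 Listing a random box

Two clones of a vertex have the same color and the same neighbors, so no copy of a twin-free motif contains both. The number of copies in $G^w$ is therefore $t(G^w)=\sum_\phi\prod_{v\in\phi}w_v$. It follows that

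$$f(w)=\frac{|V(G^w)|}n+\frac{|E(G^w)|}m+\frac{t(G^w)}t\tag{2}$$

satisfies the hypothesis of Lemma 5.1. Only the analysis uses $f$.

**Lemma 5.2.** *In the setting of Theorem 1, let $Q^*=Q(Cn,Cm,t)$. Given an advice $s$ with $t\le s\le2n^k$, there is a lister for the set of all copies that is $(\widetilde O(Q^*),s,N)$-efficient for every $N$.*

*Proof.* Let $\mathcal A$ be the given algorithm, and let $A$ be the least power of two that is at least $10Cs$. View $G$ as an induced subgraph of $G^w$ by designating one clone of each vertex.

*Testing a blow-up.* A *test* of $w$ with budget $b$ runs $\mathcal A$ on $G^w$ for at most $b$ queries. If $\mathcal A$ is a counter, the test passes when it halts with a value of at most $2Cs$. If $\mathcal A$ is a sampler, the test passes when it halts with a copy inside $G$.

- Suppose that $t(G^w)\ge A$. A counter passes with probability at most $1/3$. A sampler passes with probability at most $t/A+\eta_k\le0.2/C$.
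- Suppose that $f(w)\le C$ and $b\ge10CQ^*$. Then $G^w$ has at most $Cn$ vertices, at most $Cm$ edges, and between $t$ and $Ct$ copies. The budget is exceeded with probability at most $0.1/C$. A counter passes with probability at least $1/2$. A sampler passes with probability at least $\frac23(1/C-\eta_k)-0.1/C=0.5/C$.

The gaps are constant. So $O(\log n)$ repetitions distinguish the two cases with any desired inverse-polynomial error. Call a box $S$ *cleared* if the repeated test accepts $w(S,a)$ for one of the $O(\log^kn)$ vectors $a$ with product $A$. If $S$ contains a copy, then $t(G^{w(S,a)})\ge A$ for all these vectors. Hence, for any budget, only an error can clear such a box.

*Searching.* For each $i$, give each vertex an independent random label of $\lceil4\log_2n\rceil$ bits. Split the input box recursively by these bits, first in side $1$, then in side $2$, and so on. This defines a binary tree of depth $O(\log n)$. Except with probability $O(n^{-2})$, the labels in each side are distinct, and each leaf contains at most one tuple.

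A *search with budget $b$* explores the tree from the root and discards the subtree of every cleared box. It checks the surviving leaves by pair tests. The lister interleaves the searches with budgets $1,2,4,\dots$ up to $n^2$, together with a procedure that learns all of $G$. If labels collide, it uses only the last procedure.

There are polynomially many possible tests, so we can make the probability of any error at most $\min\{n^{-2},\lambda/k\}$. Without errors, the output is complete.

*Complexity.* The lister never makes more than $O(n^2\log n)$ queries. We may therefore ignore errors and collisions, and assume that some budget $b$ lies in $[10CQ^*,20CQ^*]$. Each of the $2^d$ nodes at depth $d$ is a random box whose densities multiply to $2^{-d}P$. By Lemma 5.1, the expected number of them that budget $b$ fails to clear is at most

$$2^d\cdot4^kA\cdot2^{-d}P=O(sP).$$

This search thus visits $O(1+sP\log n)$ nodes in expectation, and spends $\widetilde O(Q^*)$ queries at each. ∎

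*Proof of Theorem 1.* Use this lister in Lemma 4.4 with $D=n$ and $N=2^{k+1}n$, and apply Lemma 4.5. ∎

### 5.3 Cores

*Proof of Theorem 2.* Let $H$ be a connected core on $[k]$, and represent each copy by its lexicographically first embedding. For $\chi:V\to[k]$, let $G_\chi$ keep the edges $uv$ for which $\chi(u)\chi(v)\in E(H)$. In the proof of Lemma 5.2, replace $G^w$ by the disjoint union $G\sqcup(G_\chi)^w$. BIS and pair queries to this graph are simulated by splitting them according to $\chi$.

Since $H$ is connected, each copy lies in one of the two parts. On a copy in $(G_\chi)^w$, the map $\chi$ defines an endomorphism of $H$, which must be bijective. So no copy contains two clones of a vertex. The analogue of (2) is thus multilinear, with $f(\mathbf 1)\le6$.

The same argument now lists all copies in the box that are subgraphs of $G_\chi$. For a uniformly random $\chi$, each copy has this property with probability at least $k^{-k}$. Taking the union over $O(\log n)$ independent colorings gives a lister. Apply Lemmas 4.4 and 4.5. ∎

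## 6 Using the IS oracle

From here on, the copies are $k$-cliques with $k\ge3$.

### 6.1 Partitioning into independent sets

Call $\kappa\ge1$ *admissible* if $\kappa\le4\sqrt m$ and $\mathrm{Bin}(V,1/\kappa)$ is independent with probability at least $1/2$.

To find such a value, try $\kappa=1,2,4,\dots$. For each, query $O(\log(n/\varepsilon))$ random sets, and stop once a $5/8$ fraction of them are independent. For $\kappa\ge2\sqrt m$, the true probability is at least $3/4$. By Chernoff's bound, the result is admissible except with probability $\varepsilon/(100n^k)$. This failure is absorbed by running the rest of the algorithm with accuracy $\varepsilon/2$. We therefore assume that an admissible $\kappa$ is known.

**Lemma 6.1.** *A set $S\sim\mathrm{Bin}(V,p)$ can be partitioned into independent sets so that the expected numbers of parts and of queries are $\widetilde O(1+\kappa p)$.*

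*Proof.* Split $S$ randomly into $\lceil\kappa p\rceil$ groups. Each is a binomial set of density at most $1/\kappa$. While a group spans an edge, extract one and make its endpoints singleton parts. By Lemma 3.3, the expected number of extractions per group is at most $\sum_{j\ge1}2^{-j}=1$. ∎

### 6.2 Listing cliques

We list all ordered cliques in the box, and then keep the representative tuples. We may thus assume $p_1\ge\dots\ge p_k$. Put $u_i=p_i\sqrt m$ and $U=\prod_iu_i=Pm^{k/2}$. Note that $\kappa p_i\le4u_i$.

We use two subroutines. Each call computes its own partitions by Lemma 6.1 and then applies Lemma 3.1.

- **(a) Edges between $S_i$ and $S_j$, for $i<j$.** For every part of $S_i$ and every part of $S_j$, list the edges in their union. Each such edge has an endpoint in each part. Since the sides are independent, the expected cost is $\widetilde O((1+\kappa p_i)(1+\kappa p_j)+u_iu_j)=\widetilde O(1+\kappa p_i+u_iu_j)$.
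- **(b) Neighbors of a fixed vertex $v$ in $S_i$.** For every part $I$, list the edges in $I\cup\{v\}$ and confirm each by a pair test. The expected cost is $\widetilde O(1+u_i+p_i\deg v)$.

Both subroutines, and all the listers below, are always correct.

**Lemma 6.2.** *For any number $k\ge2$ of sides, the cliques in a random box can be listed with $\widetilde O(1+\kappa p_{k-1}+U)$ IS queries in expectation.*

*Proof.* List the edges in $S_{k-1}\times S_k$ by (a). For $i=k-2,\dots,1$, extend every clique $\tau\in S_{i+1}\times\dots\times S_k$ as follows. Interleave (b) over the vertices of $\tau$, and test each neighbor returned against all of $\tau$.

Let $U_i=u_i\cdots u_k$. A fixed ordered clique $\tau$ is present with probability $p_{i+1}\cdots p_k$, independently of $S_i$. By Lemma 3.2, step $i$ has expected cost

$$\widetilde O\Big(p_{i+1}\cdots p_k\sum_\tau\big(1+u_i+p_i\min_{v\in\tau}\deg v\big)\Big)=\widetilde O(U_{i+1}+U_i).$$

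If $u_i\le1$ then $U_i\le1$, and otherwise $U_i\le U$. The same bound on $U_{k-1}$ covers the initial call to (a). ∎

**Lemma 6.3.** *For $k\ge3$, the cliques in a random box can be listed with $\widetilde O\big(\sqrt{U\sqrt m}+\sqrt m\,(1+tP)\big)$ IS queries in expectation.*

*Proof.* We interleave two methods. The first applies (a) to every pair of sides, at expected cost $\widetilde O(\sqrt m+u_1u_2)$. This suffices if $u_2\le1$, so assume that $u_2>1$.

The second applies Lemma 6.2 twice, once without $S_1$ and once without $S_2$. The expected cost and the expected number of cliques listed are $\widetilde O(\sqrt m+U/u_2)$. For every $\tau\in S_3\times\dots\times S_k$ that appears, we now know its set $W_\tau$ of common neighbors in $S_1\cup S_2$. List the edges inside each $W_\tau$. Every such edge completes $\tau$ to a $k$-clique, so their expected total number is at most

$$k!\,t\,(2p_1)^2p_3\cdots p_k=O(tP\,u_1/u_2)=O(tP\sqrt m).$$

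Finally, $\min\{u_1u_2,U/u_2\}\le\sqrt{u_1U}\le\sqrt{U\sqrt m}$. ∎

**Lemma 6.4.** *For $s\ge t$, there is a $(Q,s,N)$-efficient IS lister for $k$-cliques with*

$$Q=\widetilde O\left(M+\kappa\min\{1,(N/s)^{1/(k-1)}\}\right).$$

*Proof.* Interleave Lemmas 6.2 and 6.3 with a listing of all edges of $G$. Let $z=1+sP$ and $X=m^{k/2}/t$, so that $M=\min\{m,\sqrt{X\sqrt m},X\}$. By Lemma 3.2, $X=\Omega(1)$. We have

$$U\le zX,\qquad tP\le z,\qquad p_{k-1}^{k-1}\le P/p_k\le zN/s.$$

If $X\le\sqrt m$, then $M=X$, and Lemma 6.2 gives the bound. Otherwise $M=\min\{m,\sqrt{X\sqrt m}\}\ge\sqrt m$, and the other two procedures give $\widetilde O(zM)$. ∎

*Proof of Theorem 3 for IS and BIS queries.* Apply Lemmas 4.4 and 4.5 with $D=n$ and $N=2^{k+1}n$. Since $\kappa\le4\sqrt m$ and $s\ge t$, Lemma 6.4 gives $Q=\widetilde O(R_{\rm IS})$.

BIS queries simulate IS queries with logarithmic overhead. By Lemma 3.1, they also perform (a) directly, at expected cost $\widetilde O(1+u_iu_j)$. This removes the term $\kappa p_{k-1}$ from Lemma 6.2 and leaves $Q=\widetilde O(M)$. ∎

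## 7 Using both IS and local queries

Fix an advice $s\ge t$, and let $q=(n\kappa^{k-1}/s)^{1/k}=O(Y^{1/k})$. The trial of Section 6 has expected charge $\widetilde O(M+\kappa)$. This is already $\widetilde O(R_{\rm hyb})$ if $q\ge\kappa$. It is also $\widetilde O(R_{\rm hyb})$ if $s\le\kappa^{k-1}$, since then $M=\Omega(\sqrt m)$. In these two cases we use that trial. From now on assume

$$q<\kappa,\qquad s>\kappa^{k-1}.\tag{3}$$

In particular, $M+q=O(R_{\rm hyb})$.

Let $\theta=4\kappa$ and $D=\theta+4n/q$. A vertex is *low* if its degree is less than $\theta$, and is a *hub* if its degree exceeds $D$. A clique is *mixed* if it contains both a low vertex and a hub. Degree queries determine the class of any given clique.

### 7.1 Sampling unmixed cliques

**Lemma 7.1.** *The unmixed cliques have a trial of rate $(\mu/4)^k/s$, expected charge $\widetilde O(M+q)$ and loneliness factors at least $\lambda$.*

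*Proof.* We first show that fewer than $\theta$ vertices are not low. Otherwise, draw two independent sets of density $1/2\kappa$. With probability at least $(1-e^{-2})^2>1/2$, the first contains a vertex that is not low and the second contains one of its neighbors. Their union has density at most $1/\kappa$, which contradicts admissibility.

Next we show that the unmixed cliques are $2D$-spread. For $J=[k]$, the bound $\kappa\le4n$ gives $D^k\ge(4n/q)^k\ge s\ge t$. For a smaller $J$, consider the unmixed cliques that agree with a given one outside $J$. At most $\theta^{|J|}$ of them have no low vertex. Those with no hub share a vertex of degree at most $D$, so there are at most $D^{|J|}$ of them.

Apply Lemma 4.4 with $N=\lceil2^{k+2}D\rceil$. Use the lister of Lemma 6.4 and discard the mixed cliques, which takes $O(tP)$ degree queries in expectation. It remains to note that

$$\kappa(N/s)^{1/(k-1)}=O\Big(\big(n\kappa^{k-1}/qs\big)^{1/(k-1)}+(\kappa^k/s)^{1/(k-1)}\Big)=O(q+M).$$

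The last step uses (3), which gives $\kappa^k/s=O(\min\{\sqrt m,m^{k/2}/t\})=O(M)$. ∎

### 7.2 Sampling mixed cliques

As in [ER18a, ELRR25, AL26], we reach a hub as a neighbor of a random vertex. Represent a mixed clique by its smallest hub, followed by its smallest low vertex, followed by the other vertices in increasing order. Let

$$\rho=1/4s,\qquad r=\lceil n/D\rceil,\qquad\beta=\rho\,n\,\theta^{k-2}/r.$$

> **Algorithm Walk-Trial$(s)$**
> 1. Draw independent uniform roots $z_1,\dots,z_r\in V$ and query their degrees.
> 2. From each $z_j$, start a $\mathrm{Poisson}(\beta\deg z_j)$ number of independent walks. In each walk:
>    - Draw a uniform neighbor $v$ of $z_j$, and then a uniform neighbor $u$ of $v$. Fail unless $v$ is a hub and $u$ is low.
>    - Repeat $k-2$ times: fail with probability $1-\deg u/\theta$, and otherwise draw a uniform neighbor of $u$.
>    - If $v$, $u$ and these neighbors form the tuple of a mixed clique, the walk *finds* that clique. Otherwise it fails.
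> 3. If exactly one walk finds a clique, return that clique. Otherwise reject.

**Lemma 7.2.** *Walk-Trial is a trial of rate $\rho$ for the mixed cliques. Its expected charge is $O(M+q)$, and its loneliness factors are at least $1/2$.*

*Proof.* Charge a suitable constant for each root and each walk. For complexity, the expected charge is

$$O(r+r\beta m/n)=O(1+q+m\kappa^{k-2}/s).$$

The last term is $O(m^{k/2}/t)$ because $s\ge t$. It is at most $m$ by (3). It is $O(m^{(k+1)/4}/\sqrt t)$ because $s\ge\sqrt{t\kappa^{k-1}}$ and $k\ge3$. Hence it is $O(M)$.

Condition on the roots $z$. The number of failed walks and the numbers of walks that find the different cliques are independent Poisson variables. For a clique $\phi$ with first vertex $v$, the mean is

$$\nu_\phi(z)=\frac{\beta\,|\{j:z_j\in\mathrm N_v\}|}{\theta^{k-2}\deg v}=\rho\cdot\frac1r\sum_{j=1}^r\frac{n\,\mathbf 1[z_j\in\mathrm N_v]}{\deg v}.$$

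Thus $\nu_\phi/\rho$ is the density, relative to uniform roots, of the distribution in which one randomly chosen root is drawn from $\mathrm N_v$ instead.

The planted run draws its roots from this distribution, performs Step 2, and is charged for one additional walk. It succeeds if no walk finds a clique. Since $\Pr[\mathrm{Poisson}(\nu)=1]=\nu\Pr[\mathrm{Poisson}(\nu)=0]$, identity (1) holds.

In a planted run, the uniform roots contribute at most $t\rho$ finds in expectation. The planted root contributes at most $t\rho n/(rD)\le t\rho$, because hubs have degree greater than $D$. The total is at most $1/2$, so $\mathcal L_\phi\ge1/2$. ∎

*Proof of Theorem 3 for the hybrid model.* Apply Lemma 4.5. When (3) holds, use the two classes of Lemmas 7.1 and 7.2. Otherwise use the trial of Section 6. ∎

## 8 Lower bounds

Let $\mathcal A$ be a counter or a sampler of cost $Q=Q(n,m,t)$, with parameters as in Theorem 4. The theorem follows from the next two lemmas.

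### 8.1 The main term

We use the communication method of [ER18b] with a blow-up of the standard triangle gadget for set disjointness. For $k=3$, the resulting expression appears as a streaming lower bound in [BC17].

**Lemma 8.1.** *We have $Q=\Omega(M/\log n)$, even if IS, BIS, degree and neighbor queries are all allowed.*

*Proof.* Let $r$ be the largest power of two not exceeding $\sqrt m/k$. Let $X=r^k/t$, which is at least $1$ when $c$ is small. Choose $\beta$ and then $\alpha$ as the largest powers of two satisfying

$$\beta\le\min\{r,X\},\qquad\alpha\le\min\{r,\sqrt{X/\beta}\}.$$

Then $\alpha^2\beta\le X$ and $\alpha\beta=\Omega(\min\{X,\sqrt{Xr},r^2\})=\Omega(M)$.

Alice and Bob hold $x,y\subseteq[\alpha]\times[\beta]$. The graph consists of $k$ independent sets of size $r$, together with isolated vertices. Call the first three sets $A$, $B$ and $Z$, and join each remaining set completely to all the other sets. Split $A$ and $B$ into $\alpha$ equal blocks each, and split $Z$ into $\beta$ equal blocks. Add the following bicliques:

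- $A_i\times B_i$ for every $i$;
- $A_i\times Z_j$ for $(i,j)\in x$;
- $B_i\times Z_j$ for $(i,j)\in y$.

There are at most $m$ edges. If $x$ and $y$ are disjoint, there is no $k$-clique. Otherwise there are at least $r^k/(\alpha^2\beta)\ge t$ of them.

Every edge is known to at least one player. Number the $k$ sets consecutively, so that an adjacency list consists of at most $k$ segments, each known to one player. Every query can then be answered with $O(\log n)$ bits of communication.

The players simulate at most $10Q$ queries, and accept if $\mathcal A$ returns a positive estimate or a clique. They accept intersecting inputs with probability at least $2/3-1/10$, and disjoint inputs with probability at most $1/3$. Apply Lemma 3.4. ∎

### 8.2 Hiding the hubs

This construction extends those used for edges in [CLW20, AHL26, AL26]. A biclique limits the useful size of IS queries without creating any cliques.

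**Lemma 8.2.** *Let $z=\min\{\sqrt m,Y^{1/(k-1)}\}$ in the IS model, and let $z=\min\{\sqrt m,Y^{1/k}\}$ in the hybrid model. Then $Q=\Omega(z/\log n)$.*

*Proof.* Both $Y$ and $m^{k/2}$ are at least $1/c$. By choosing $c$ small, we may therefore assume that $z$ exceeds any given constant.

Fix a set $W$ of $\lceil n/2\rceil$ vertices, and let $r=\lfloor\sqrt m/4\rfloor$. Outside $W$, place the smallest complete graph $K$ that has $t_0\ge t$ copies. Then $t_0\le(k+1)t$, and $|K|\le r$ when $c$ is small. The graph $G_1$ consists of $K$ and a biclique between uniformly random disjoint $r$-sets $J_1,J_2\subseteq W$. It has at most $m$ edges and exactly $t_0$ copies.

For a large constant $c'=c'(k)$, set

$$h=\lceil c'\sqrt m/z\rceil,\qquad l=\begin{cases}\lceil n/4\rceil&\text{in the IS model,}\\ \lceil n/z\rceil&\text{in the hybrid model.}\end{cases}$$

In both models, $h\ge c'$ and $h^{k-1}l\ge(c')^{k-1}t/4$. Hence $\binom h{k-1}l\ge10t_0$. Since $z$ is large, we also have $h+l\le|W|$.

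Independently of $J_1$ and $J_2$, choose uniformly random disjoint sets $H,L\subseteq W$ of sizes $h$ and $l$. Obtain $G_2$ from $G_1$ by adding all edges inside $H$ and all edges between $H$ and $L$. Then $G_2$ has at least $10t_0$ copies.

Fix the coins of $\mathcal A$, and run it on $G_1$ for at most $q=\lfloor20Q\rfloor$ queries. Every independent set misses $J_1$ or $J_2$. Label each answer "independent" with the index of a side that it misses. There are at most $(n+3)^q$ labeled transcripts. Each determines sets $Z_1$ and $Z_2$, where $Z_i$ consists of the vertices of $W$ that appear in queries labeled $i$.

In the actual transcript, $Z_i$ misses $J_i$. A fixed subset of $W$ of size $y$ misses $J_i$ with probability at most $e^{-yr/n}$. A union bound over transcripts shows that, with probability at least $0.99$,

$$|Z_1|+|Z_2|=O(qn\log n/r).$$

All new edges touch $H$. So the run on $G_2$ is identical unless $H$ meets $Z_1\cup Z_2$, or a local query is made at a vertex of $H\cup L$. The sets $H$ and $L$ are independent of the run on $G_1$. Thus the runs differ with probability at most

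$$0.01+O\left(\frac{qh\log n}r\right)+O\left(\frac{q(h+l)}n\right)=0.01+O\left(\frac{q\log n}z\right),$$

where the third term on the left is present only in the hybrid model.

Suppose that $Q$ is less than a sufficiently small constant times $z/\log n$. Then this probability is at most $0.05$. On $G_1$, with probability at least $2/3-0.05$, the algorithm halts within $q$ queries and returns an estimate of at most $2t_0$ or a clique inside $K$. It therefore does the same on $G_2$ with probability greater than $1/2$.

But $G_2$ has at least $10t_0$ copies. A counter can give this output with probability at most $1/3$, and a sampler with probability at most $1/5$. This is a contradiction. ∎
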